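\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\ALC}{\ensuremath{\mathcal{ALC}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\hB}{\widehat{\mathbf{B}}}
\newcommand{\hE}{\widehat{\mathbf{E}}}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\real}{\mathit{real}}
\newcommand{\sat}{\mathit{sat}}
\newcommand{\ok}{\mathit{ok}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\TwoNExp}{\textsc{2NExpTime}}
\newcommand{\lft}{\mathit{left}}
\newcommand{\rgt}{\mathit{right}}

\newtheorem{definition}{Definition}
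\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{frontmatter}
\title{When are \ALC{} ontologies tractable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ontology is tractable if every conjunctive query can be evaluated with respect to it in polynomial time in the size of the data. Hernich, Lutz, Papacchini and Wolter left open whether this property is decidable for the description logic \ALC{}, even for ontologies of depth two. This paper shows that it is decidable at arbitrary depth. More precisely, materializability, Datalog-rewritability and (unless $\mathrm{P}=\mathrm{NP}$) tractability of \ALC{} ontologies are all \TwoNExp-complete. The upper bounds use the correspondence between prime and characteristic formulae to replace the infinitely many queries by a single finite structure.
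\end{abstract}

\begin{keyword}
description logics \sep ontology-mediated querying \sep prime formulae \sep constraint satisfaction
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

Query evaluation over a database and logical entailment are two ways of extracting information from data. In the former, one checks a query in a single structure. In the latter, the data are combined with an ontology, and an answer must hold in all models of the combination. For the basic Boolean description logic \ALC{}, a notational variant of multi-modal logic with global axioms~\cite{BHLS}, this raises the data complexity of conjunctive queries to coNP. Many individual ontologies are much better behaved, however, and one would like to recognize them.

The study of this question was begun by Lutz and Wolter~\cite{LW}. Call an ontology \emph{tractable} if every conjunctive query can be evaluated with respect to it in polynomial time, and \emph{materializable} if every consistent data set has one model that gives the right answers to all queries. They showed that an ontology that is not materializable has a coNP-hard query. Using the dichotomy theorem for constraint satisfaction~\cite{Bulatov,Zhuk}, they also showed that every \ALC{} ontology is either tractable or has a coNP-hard query.

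These results do not say how to determine on which side a given ontology lies. With functional roles, that problem is undecidable~\cite{LW}. Hernich, Lutz, Papacchini and Wolter~\cite{HLPW} proved that it is decidable for $\mathcal{ALCHIQ}$ ontologies of depth one, where the depth is the nesting depth of quantifiers. For \ALC{} ontologies of depth two they proved \textsc{NExpTime}-hardness and left decidability open. We know of no later progress on that question.

There are two obstacles. First, the usual reduction of the depth introduces new concept names. These are visible to queries, so the reduction does not preserve tractability. Second, although the complexity and rewritability of a \emph{fixed} query can be analysed through constraint satisfaction~\cite{BCLW,FKL}, tractability of an ontology is a statement about infinitely many queries. The purpose of this article is to overcome the second obstacle directly, for ontologies of any depth.

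Our starting point is \emph{characterization by primality}. Boudol and Larsen~\cite{BL} showed, for modal refinement, that a consistent formula describes the behaviour of a single process exactly when it is prime, that is, when it implies a disjunction only by implying a disjunct. Aceto, Della Monica, F\'abregas and Ing\'olfsd\'ottir~\cite{ADFI} turned this into a general method. They order processes by inclusion of theories, describe each theory by a finite set of facts, and split a formula into a characteristic part and a remainder that primality then eliminates. (The complexity of primality for single formulae is studied in~\cite{AACI}.) For a whole data set, the corresponding equivalence is already in~\cite{LW}. We apply the method \emph{inside} a model, to the successors of one individual. It turns out that every successor that contributes something new has the least theory of its type (Lemma~\ref{lem:split}). Since there are finitely many types, this gives a finite description of least models that is independent of the data.

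After the preliminaries in Section~\ref{sec:prelim}, we obtain the following results.
\begin{itemize}
\item The least models of a materializable ontology are generated by one structure of exponential size, which we call a \emph{basis}. Whether a given structure is a basis can be decided (Sections~\ref{sec:basis} and~\ref{sec:test}, Theorem~\ref{thm:mat}).
\item A basis yields one finite constraint satisfaction problem that determines whether all conjunctive queries are in polynomial time, and whether they are all rewritable into Datalog (Section~\ref{sec:queries}, Theorem~\ref{thm:queries}).
\item The resulting \TwoNExp{} upper bounds are optimal (Section~\ref{sec:lower}, Theorem~\ref{thm:main}).
\end{itemize}
Section~\ref{sec:conclusions} discusses what remains open.

\section{Query answering defined logically}\label{sec:prelim}

\ALC{} \emph{concepts} are given by the grammar
\[ C ::= \top \mid P \mid \neg C \mid C\sqcap C \mid \exists r.C, \]
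where $P$ is a concept name and $r$ a role name; $\sqcup$ and $\forall r$ are the usual abbreviations. A \emph{structure} interprets concept names as unary relations and role names as binary relations. The concept $\exists r.C$ holds at an element that has an $r$-successor satisfying $C$. An \emph{ontology} is a finite set of inclusions $C\sqsubseteq D$. Its models are the structures in which every element satisfying $C$ satisfies $D$, for each inclusion.

We fix an ontology $\T$ of size $|\T|$, and let $\Sigma$ be the set of its names. From now on, \emph{model} means model of $\T$. We assume that a model exists. This can be checked in exponential time, and otherwise $\T$ trivially has all the properties considered below.

An \emph{ABox} $\A$ is a finite non-empty structure, whose elements are called \emph{individuals}. It is \emph{acyclic} if its role edges form no directed cycle. A \emph{model of $\A$} is a model that contains all the individuals and atomic assertions of $\A$. If there is one, $\A$ is \emph{consistent}. A \emph{conjunctive query} (CQ) is an existentially quantified conjunction of atoms. A tuple of individuals is a \emph{certain answer} to it if it is an answer in every model of $\A$.

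\begin{definition}[\cite{LW}]
The ontology $\T$ is
\begin{itemize}
\item \emph{tractable} if, for every CQ, the certain answers can be computed in time polynomial in the size of the ABox;
\item \emph{coNP-hard} if, for some CQ, deciding certain answers is coNP-hard;
\item \emph{Datalog-rewritable} if, for every CQ, some Datalog program computes the certain answers on all ABoxes (programs may use an atom that holds of every individual);
\item \emph{materializable} if every consistent ABox has a \emph{materialization}, that is, a model in which every tuple of individuals that answers a CQ is a certain answer to it.
\end{itemize}
\end{definition}

ABoxes and queries may use names outside $\Sigma$. These are not constrained by $\T$ and can be interpreted exactly as in the ABox. We ignore them except when evaluating CQs.

\subsection{Prime ABoxes and least models}

Let $\Lg$ be the set of concepts over $\Sigma$ that are built without negation from $\top$, concept names, $\sqcap$ and $\exists r$. We call its members \emph{formulae}. The \emph{theory} $\Lg(\I,d)$ is the set of formulae that hold at $d$ in $\I$. Formulae are preserved by homomorphisms. Each formula has a canonical finite tree, which maps homomorphically to $(\I,d)$ exactly when the formula holds at $d$. In particular, formulae are CQs.

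The following observation is the primality of theories.

\begin{lemma}\label{lem:conj}
Let $S$ be a theory, and let each of $S_1,\dots,S_k$ be an intersection of theories. If $S\subseteq S_1\cup\dots\cup S_k$, then $S\subseteq S_i$ for some $i$. Consequently, if $d$ has finitely many $r$-successors in $\I$ and satisfies $\exists r.C$ for all $C\in S$, then $S\subseteq\Lg(\I,d')$ for one $r$-successor $d'$.
\end{lemma}
\begin{proof}
Otherwise choose $C_i\in S\setminus S_i$ for every $i$. Their conjunction belongs to $S$ and to no $S_i$.
\end{proof}

\begin{definition}[Prime ABox, least model]
A consistent ABox $\A$ is \emph{prime} if, whenever all its models satisfy a finite disjunction $C_1(a_1)\vee\dots\vee C_k(a_k)$ with $C_i\in\Lg$, one disjunct holds in all its models. A model $\I$ of $\A$ is \emph{least} if $\Lg(\I,a)\subseteq\Lg(\M,a)$ for all individuals $a$ and all models $\M$ of $\A$.
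\end{definition}

A \emph{forest over $\A$} is obtained from $\A$ by adding concept names from $\Sigma$ to individuals and hanging disjoint directed $\Sigma$-trees below them. Every model $\I$ of $\A$ yields a forest model with the same theories at the individuals: copy the names of $a$ in $\I$ and hang below $a$ the unravellings of its successors in $\I$.

\begin{lemma}\label{lem:cq}
Let $\K$ be a forest over $\A$, and let $\K'$ be a structure containing $\A$ with $\Lg(\K,a)\subseteq\Lg(\K',a)$ for all individuals $a$. Every tuple of individuals that answers a CQ in $\K$ answers it in $\K'$.
\end{lemma}
\begin{proof}
A match lies in a part of $\K$ that consists of $\A$ and a finite tree rooted at each individual $a$. That tree is described by a formula in $\Lg(\K,a)$, so it maps to $(\K',a)$. These maps combine into a homomorphism fixing the individuals.
\end{proof}

\begin{proposition}[Characterization by primality~\cite{LW}]\label{prop:primality}
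A consistent ABox is prime iff it has a least model, iff it has a materialization.
\end{proposition}
\begin{proof}
If $\A$ is prime, first-order compactness gives a model of $\A$ refuting every $C(a)$ that fails in some model of $\A$. This model is least. Conversely, a disjunct that holds in a least model holds in every model. A materialization is least because formulae are CQs, and a least forest model is a materialization by Lemma~\ref{lem:cq}.
\end{proof}

\subsection{Types, grafts and layers}

Let $\Phi\subseteq\Lg$ be finite, and let $\Gamma_\Phi$ be the set of subconcepts of $\T$ and $\Phi$. The \emph{$\Phi$-type} of an element is the set of concepts in $\Gamma_\Phi$ that it satisfies. The finite structure $\bB_\Phi$ has as elements the $\Phi$-types realized in models. The name $P$ holds at $t$ if $P\in t$. There is an $r$-edge $t\to_r t'$ if, for all $\exists r.C\in\Gamma_\Phi$, $C\in t'$ implies $\exists r.C\in t$. Taking $\Phi$-types is a homomorphism from any model to $\bB_\Phi$.

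When $\Phi=\emptyset$ we write $\bB$, speak simply of \emph{types}, and write $\tp(\I,d)$ for the type of $d$. There are at most $2^{|\T|}$ types, and $\bB$ is computable in exponential time by type elimination~\cite{BHLS}.

Let $\sigma\colon\A\to\bB_\Phi$ be a homomorphism. A \emph{witness} for $a$ and $\exists r.C\in\sigma(a)$ is a pointed model whose $\Phi$-type $t$ satisfies $C\in t$ and $\sigma(a)\to_r t$. Witnesses can be \emph{taken from} any pointed model $(\J,d)$ of $\Phi$-type $\sigma(a)$, by choosing suitable successors of $d$. A \emph{graft} along $\sigma$ is built from $\A$ as follows. Give each $a$ the concept names in $\sigma(a)$. For each $\exists r.C\in\sigma(a)$, add a disjoint copy of one witness and an $r$-edge from $a$ to its distinguished element.

\begin{lemma}\label{lem:graft}
A graft along $\sigma$ is a model of $\A$. In it, every individual $a$ has $\Phi$-type $\sigma(a)$ and finitely many successors, and the witnesses keep their theories.
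\end{lemma}
\begin{proof}
No edge leaves the copy of a witness, so its elements satisfy the same concepts as before. By induction on $C\in\Gamma_\Phi$, the concept $C$ holds at $a$ iff $C\in\sigma(a)$. For $\exists r.C$, one direction uses the witness and the other uses the definition of $\to_r$. Thus every element has a $\Phi$-type realized in a model, and so satisfies the inclusions of $\T$.
\end{proof}

For a finite structure $\bX$ with unary and binary relations, its \emph{layering} $\bX^{(n)}$ has elements $(x,i)$ with $1\le i\le n$. Unary relations are inherited from $x$. There is an $r$-edge from $(x,i)$ to $(y,j)$ iff $r(x,y)$ holds and $i<j$. The layering is acyclic and projects homomorphically to $\bX$. The next pigeonhole argument is folklore; it plays the role that structures of large girth play in~\cite{FV}.

\begin{lemma}\label{lem:layer}
Let $\mathbf Y$ be finite, let $n>|\mathbf Y|^{|\bX|}$, and let $h\colon\bX^{(n)}\to\mathbf Y$ be a homomorphism. For some $i$, the map $x\mapsto h(x,i)$ is a homomorphism from $\bX$ to $\mathbf Y$.
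\end{lemma}
\begin{proof}
Two levels $i<j$ induce the same map, and the edges between these levels show that it is a homomorphism.
\end{proof}

\section{Finite characterization of least models}\label{sec:basis}

We now describe theories by finitely many facts, in the spirit of the finite characterizations of~\cite{ADFI}. Our facts may stand for infinite conjunctions, since ontologies can force infinite trees.

Let $\V$ be a finite, possibly empty, $\Sigma$-structure. A \emph{fact} over $\V$ is a concept name $P\in\Sigma$, or a \emph{modal fact} $\dia r v$ with $r\in\Sigma$ and $v\in\V$. Each fact $\varphi$ stands for a set of formulae:
\[ \Lg_P=\{P\},\qquad \Lg_{\dia r v}=\{\exists r.C\mid C\in\Lg(\V,v)\}. \]
The \emph{profile} of $(\I,d)$ is $\pi(\I,d)=\{\varphi\mid\Lg_\varphi\subseteq\Lg(\I,d)\}$.

Suppose that $F$ assigns a set of facts to each individual of $\A$. The forest $\A[F]$ is obtained by giving $a$ the concept names in $F(a)$ and, for each $\dia r v\in F(a)$, attaching the unravelling of $(\V,v)$ below $a$ by an $r$-edge. An induction on formulae shows that, for every structure $\K$ containing $\A$,
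\begin{equation}\label{eq:sound}
F(a)\subseteq\pi(\K,a)\text{ for all }a\quad\Longrightarrow\quad\Lg(\A[F],a)\subseteq\Lg(\K,a)\text{ for all }a.
\end{equation}
For consistent $\A$, let $F_\A(a)$ be the intersection of the profiles $\pi(\M,a)$ over all models $\M$ of $\A$.

\begin{definition}[Basis]
The structure $\V$ \emph{characterizes} a consistent ABox $\A$ if some model $\I$ of $\A$ satisfies $\Lg(\I,a)\subseteq\Lg(\A[F_\A],a)$ for all individuals $a$. It is a \emph{basis} for $\T$ if it characterizes every consistent ABox.
\end{definition}

By~\eqref{eq:sound}, such a model $\I$ is least. Hence an ontology with a basis is materializable. Towards the converse, we identify the elements from which a basis will be built.

\begin{definition}[Prime type]
For a type $t$, let $\Lg(t)$ be the intersection of the theories of all pointed models of type $t$. The type $t$ is \emph{prime} if one of those pointed models has theory exactly $\Lg(t)$.
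\end{definition}

The next lemma is the central step. It says that a successor in a least model is either absorbed by the data or dominated by a successor of prime type.

\begin{lemma}\label{lem:split}
Let $\A$ be acyclic, let $\I$ be a model of $\A$, and put $\sigma(a)=\tp(\I,a)$. Assume that $\Lg(\I,a)\subseteq\Lg(\M,a)$ for all $a$ and all models $\M$ of $\A$ that give the individuals the types $\sigma$. If $\exists r.C\in\Lg(\I,a)$, then
\begin{enumerate}[label=(\roman*)]
\item $C\in\Lg(\I,b)$ for some $r$-successor $b$ of $a$ in $\A$, or
\item there is a prime type $t$ such that $C\in\Lg(t)$ and $\exists r.C'\in\Lg(\I,a)$ for all $C'\in\Lg(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Form a graft along $\sigma$, taking the witnesses for each individual $b$ from $(\I,b)$. It maps homomorphically to $\I$, fixing the individuals. By the assumption on $\I$, the two models have the same theories at the individuals. We may therefore assume that $\I$ is this graft.

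Let $b_1,\dots,b_k$ be the $r$-successors of $a$ in $\A$. Let $\exists r.D_1,\dots,\exists r.D_m$ be the concepts of that form in $\sigma(a)$, and let $d_1,\dots,d_m$ be their witnesses. Put
\[ S_j=\bigcap\{\Lg(t)\mid D_j\in t\text{ and }\sigma(a)\to_r t\}. \]
We claim that, for every formula $C'$,
\begin{equation}\label{eq:split}
\exists r.C'\in\Lg(\I,a)\quad\Longrightarrow\quad C'\in\bigcup_{i\le k}\Lg(\I,b_i)\ \cup\ \bigcup_{j\le m}S_j .
\end{equation}
Suppose that $C'$ lies outside the union. Then each $\exists r.D_j$ has a witness refuting $C'$. Use these witnesses in place of $d_1,\dots,d_m$. Since $\A$ is acyclic, $a$ is not reachable from any $b_i$, so the theories of the $b_i$ do not change. The new graft has the types $\sigma$ and refutes $\exists r.C'$ at $a$. By the assumption on $\I$, this proves~\eqref{eq:split}.

Now assume that (i) fails. Then $C$ holds at some $d_j$. Choose $j$ so that $\Lg(\I,d_j)$ is maximal, under inclusion, among the theories of those $d_j$ that satisfy $C$. By~\eqref{eq:split} and Lemma~\ref{lem:conj}, this theory is included in one $\Lg(\I,b_i)$ or in one $S_l$. The former is impossible because it contains $C$. With $t=\tp(\I,d_l)$ we obtain
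\[ \Lg(\I,d_j)\subseteq S_l\subseteq\Lg(t)\subseteq\Lg(\I,d_l). \]
By maximality, all these sets are equal. Thus $t$ is prime and satisfies (ii).
\end{proof}

\begin{proposition}\label{prop:small}
If $\T$ is materializable, then some structure with at most $2^{|\T|}$ elements characterizes every consistent acyclic ABox.
\end{proposition}
\begin{proof}
Let the elements of $\V$ be the prime types. The name $P$ holds at $t$ if $P\in t$. There is an $r$-edge from $t$ to $t'$ if $\exists r.C\in\Lg(t)$ for all $C\in\Lg(t')$.

We first show that $\Lg(\V,t)=\Lg(t)$, by induction on formulae, for all prime $t$ at once. Only the case $\exists r.C$ needs an argument. The inclusion from left to right follows from the definition of the edges. For the converse, apply Lemma~\ref{lem:split} to the ABox with one individual and no assertions, and to a pointed model of type $t$ with theory $\Lg(t)$. Alternative (i) cannot occur. So $\exists r.C\in\Lg(t)$ gives an $r$-successor $t'$ of $t$ in $\V$ with $C\in\Lg(t')$, and the inductive hypothesis applies.

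Let $\A$ be consistent and acyclic, and let $\I$ be a least model of it. Then $F_\A(a)=\pi(\I,a)$. We prove by induction on formulae that $\Lg(\I,a)\subseteq\Lg(\A[F_\A],a)$ for all $a$. Again the only non-trivial case is $\exists r.C$, where Lemma~\ref{lem:split} applies. In alternative (i), use the inductive hypothesis at $b$. In alternative (ii), we have $\dia r t\in F_\A(a)$ and $C\in\Lg(\V,t)$, so the tree attached for that fact supplies the required successor.
\end{proof}

\section{Deciding materializability}\label{sec:test}

Fix any finite $\Sigma$-structure $\V$. We show that being a basis is equivalent to a single finite homomorphism problem. Two kinds of local information are needed: which profiles can occur in models, and which types can be realized without enlarging a given theory.

\subsection{Extended types and realizable types}

For a set $F$ of facts, let $\sat(F)$ consist of those $v\in\V$ such that $F$ contains all concept names that hold at $v$, and contains $\dia r{v'}$ for every $r$-edge from $v$ to $v'$. Every formula is a conjunction of names and formulae $\exists r.C$. Therefore
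\begin{equation}\label{eq:sat}
\Lg(\V,v)\subseteq\Lg(\I,d)\quad\Longleftrightarrow\quad v\in\sat(\pi(\I,d)).
\end{equation}

An \emph{extended type} is a pair $(t,F)$, where $t$ is a type and $F$ is a set of facts with the same concept names as $t$, such that some pointed model of type $t$ has its profile included in $F$. The extended types form a structure $\bE$. Concept names are read off $t$, and
\begin{equation}\label{eq:Eedge}
(t,F)\to_r(t',F')\quad\text{iff}\quad t\to_r t'\text{ and }\dia r v\in F\text{ for all }v\in\sat(F').
\end{equation}

\begin{lemma}\label{lem:lift}
\begin{enumerate}[label=(\roman*)]
\item For every model $\M$, the map $d\mapsto(\tp(\M,d),\pi(\M,d))$ is a homomorphism from $\M$ to $\bE$.
\item If $\A$ is acyclic and $a\mapsto(t_a,F_a)$ is a homomorphism from $\A$ to $\bE$, then $\A$ has a model $\M$ with $\pi(\M,a)\subseteq F_a$ for all $a$.
\end{enumerate}
\end{lemma}
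\begin{proof}
Part (i) follows from~\eqref{eq:sat}. For (ii), choose pointed models $(\J_a,d_a)$ of type $t_a$ with profile included in $F_a$. Let $\M$ be a graft along $a\mapsto t_a$ with witnesses taken from them. We argue by induction on the length of a longest path of $\A$ starting at $a$.

The concept names of $a$ belong to $F_a$. Let $\dia r v\in\pi(\M,a)$. By Lemma~\ref{lem:conj}, the theory of some $r$-successor of $a$ includes $\Lg(\V,v)$. If that successor is a witness, then $\dia r v\in\pi(\J_a,d_a)\subseteq F_a$. If it is an individual $b$, then $v\in\sat(\pi(\M,b))\subseteq\sat(F_b)$, and~\eqref{eq:Eedge} gives $\dia r v\in F_a$.
\end{proof}

For an element $k$ of any structure $\K$, let $\real(\K,k)$ be the set of types of the pointed models whose theory is included in $\Lg(\K,k)$. Put
\[ Y(\K,k)=\{(r,t)\mid t\in\real(\K,k')\text{ for some $r$-successor $k'$ of $k$}\}. \]
Given a set $N$ of concept names and a set $Y$ of pairs $(r,t)$, let $\ok(N,Y)$ consist of the types $t$ such that
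\begin{itemize}
\item all concept names in $t$ belong to $N$, and
\item for every $\exists r.C\in t$ there is $(r,t')\in Y$ with $C\in t'$ and $t\to_r t'$.
\end{itemize}
This set is monotonic in $N$ and $Y$.

\begin{lemma}\label{lem:real}
If $k$ has finitely many successors and $N$ is its set of concept names, then $\real(\K,k)=\ok(N,Y(\K,k))$.
\end{lemma}
\begin{proof}
Let $(\J,d)$ be a pointed model of type $t$ with $\Lg(\J,d)\subseteq\Lg(\K,k)$. The names in $t$ belong to $N$. For $\exists r.C\in t$, choose an $r$-successor $d'$ of $d$ satisfying $C$. By Lemma~\ref{lem:conj}, its theory is included in that of some $r$-successor of $k$. Hence $(r,\tp(\J,d'))\in Y(\K,k)$, as required.

Conversely, if $t\in\ok(N,Y(\K,k))$, graft onto a single individual of type $t$ the witnesses supplied by $Y(\K,k)$. The theory of that individual is included in $\Lg(\K,k)$.
\end{proof}

\begin{lemma}\label{lem:compute}
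The structure $\bE$ and the sets $\real(\V,v)$ are computable in time $2^{\mathrm{poly}(|\T|,|\V|)}$.
\end{lemma}

The proof consists of two fixed-point computations and is given in~\ref{app:compute}.

\subsection{A finite test}

We define a structure $\bD$ that records two models at once. Its elements are the triples
\[ d=\big((t_1,F_1),(t_2,F_2),Y\big), \]
where $(t_i,F_i)\in\bE$ and $Y$ is a set of pairs $(r,t)$ such that
\begin{equation}\label{eq:Delem}
\dia r v\in F_1\cap F_2\text{ and }t\in\real(\V,v)\quad\Longrightarrow\quad(r,t)\in Y.
\end{equation}
The set $N_d$ of concept names that hold at $d$ is the set of those in $F_1\cap F_2$. The \emph{list} of $d$ is $X(d)=\ok(N_d,Y)$. There is an $r$-edge from $d$ to $d'$ if
\begin{itemize}
\item each of the first two coordinates forms an $r$-edge of $\bE$, and
\item $(r,t)\in Y$ for all $t\in X(d')$.
\end{itemize}

\begin{proposition}\label{prop:test}
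The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\V$ is a basis for $\T$;
\item $\V$ characterizes every consistent acyclic ABox;
\item there is a homomorphism $\sigma\colon\bD\to\bB$ with $\sigma(d)\in X(d)$ for all $d$.
\end{enumerate}
\end{proposition}
\begin{proof}
Clearly (i) implies (ii). Assume (ii), and consider the acyclic ABox $\A=\bD^{(n)}$ with $n>|\bB|^{|\bD|}$. The first two coordinates give homomorphisms from $\A$ to $\bE$. By Lemma~\ref{lem:lift}(ii), $\A$ is consistent, and $F_\A(d,j)\subseteq F_1\cap F_2$ whenever $d=((t_1,F_1),(t_2,F_2),Y)$.

Let $\K=\A[F_\A]$. We claim that $\real(\K,(d,j))\subseteq X(d)$, and argue by downward induction on $j$. The concept names of $(d,j)$ in $\K$ belong to $N_d$. Moreover $Y(\K,(d,j))\subseteq Y$. For attached trees this follows from~\eqref{eq:Delem}. For successors $(d',j')$ in $\A$, it follows from the inductive hypothesis and the definition of the edges of $\bD$. Lemma~\ref{lem:real} now gives the claim.

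By (ii), some model $\I$ of $\A$ has $\Lg(\I,a)\subseteq\Lg(\K,a)$ for all $a$. Thus $\tp(\I,(d,j))\in X(d)$ for all $d$ and $j$. Applying Lemma~\ref{lem:layer} to the type map of $\I$ yields (iii).

Assume (iii). Let $\M_1,\M_2$ be models of an arbitrary ABox $\A$. Put
\[ F(a)=\pi(\M_1,a)\cap\pi(\M_2,a),\qquad\K=\A[F]. \]
Let $e_i(a)=(\tp(\M_i,a),\pi(\M_i,a))$ and $h(a)=(e_1(a),e_2(a),Y(\K,a))$. The attached trees ensure~\eqref{eq:Delem}, so $h(a)\in\bD$. By Lemma~\ref{lem:real}, $X(h(a))=\real(\K,a)$. Together with Lemma~\ref{lem:lift}(i), this shows that $h\colon\A\to\bD$ is a homomorphism.

Hence $\sigma\circ h\colon\A\to\bB$ is a homomorphism with $\sigma(h(a))\in\real(\K,a)$. For each $a$, choose a pointed model of type $\sigma(h(a))$ whose theory is included in $\Lg(\K,a)$. Let $\I$ be a graft with witnesses taken from these pointed models. An induction on formulae and~\eqref{eq:sound} give
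\begin{equation}\label{eq:meet}
\Lg(\I,a)\subseteq\Lg(\K,a)\subseteq\Lg(\M_1,a)\cap\Lg(\M_2,a)\quad\text{for all }a.
\end{equation}
In particular, the finitely many maps $a\mapsto\pi(\M,a)$ arising from models $\M$ of $\A$ form a downward directed family. So one model $\M_0$ has $\pi(\M_0,a)=F_\A(a)$ for all $a$. Taking $\M_1=\M_2=\M_0$ in~\eqref{eq:meet} shows that $\V$ characterizes $\A$.
\end{proof}

\begin{theorem}[Deciding materializability]\label{thm:mat}
An \ALC{} ontology $\T$ is materializable iff it has a basis with at most $2^{|\T|}$ elements. Materializability is in \TwoNExp.
\end{theorem}
\begin{proof}
The equivalence follows from Propositions~\ref{prop:primality}, \ref{prop:small} and~\ref{prop:test}. For the upper bound, guess $\V$. By Lemma~\ref{lem:compute}, $\bD$ and its lists can be computed in doubly exponential time. Guess and verify the map $\sigma$ of Proposition~\ref{prop:test}(iii).
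\end{proof}

\section{Application to the complexity of query evaluation}\label{sec:queries}

Materializability does not imply tractability, because an ontology can encode a hard constraint satisfaction problem in choices that queries cannot see~\cite{LW}. We now show that a basis also captures this source of hardness.

For a finite structure $\bX$, the problem $\CSP(\bX)$ asks whether a given finite structure maps homomorphically to $\bX$. A \emph{polymorphism} is a homomorphism $\bX^k\to\bX$. We say that $\bX$ \emph{satisfies} a system of identities if some of its polymorphisms do. We use two systems:
\begin{align}
&s(x,y,z,x)=s(y,x,y,z);\tag{S}\\
&\begin{aligned}
&v(y,x,x)=v(x,y,x)=v(x,x,y)=w(y,x,x,x)\\
&\qquad=w(x,y,x,x)=w(x,x,y,x)=w(x,x,x,y).
\end{aligned}\tag{W}
\end{align}
We rely on the following published results; see~\cite{BKW} for a survey.

\begin{theorem}\label{thm:csp}
Let $\bX$ be a finite relational structure with a finite signature.
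\begin{enumerate}[label=(\roman*)]
\item $\CSP(\bX)$ is in $\mathrm P$ if $\bX$ satisfies \textup{(S)}, and is NP-complete otherwise~\cite{Bulatov,KMM,Siggers,Zhuk}.
\item The complement of $\CSP(\bX)$ is definable in Datalog iff $\bX$ satisfies \textup{(W)}~\cite{BK,KKVW}.
\end{enumerate}
\end{theorem}

\subsection{One template for all queries}

Let $\hE$ be the expansion of $\bE$ by the unary relations $N_\varphi=\{(t,F)\mid\varphi\notin F\}$, one for each fact $\varphi$. Let $H_\A(a)$ be the set of facts $\varphi$ such that no homomorphism $\A\to\bE$ sends $a$ into $N_\varphi$. By Lemma~\ref{lem:lift}(i), $H_\A(a)\subseteq F_\A(a)$ for consistent $\A$.

\begin{lemma}\label{lem:forced}
If $\V$ is a basis and $\A$ is consistent, the certain answers to any CQ are exactly the tuples of individuals that answer it in $\A[H_\A]$.
\end{lemma}
\begin{proof}
Answers in $\A[H_\A]$ are certain by~\eqref{eq:sound} and Lemma~\ref{lem:cq}. For the converse we apply Lemma~\ref{lem:cq} to a least forest model of $\A$. It suffices to show that a formula $C$ that holds at $a$ in all models of $\A$ holds at $a$ in $\A[H_\A]$.

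Let $\A'=\A^{(n)}$ with $n>|\bB_{\{C\}}|^{|\A|}$. This ABox maps to $\A$ and hence to $\bB$, so it is consistent. Every model of $\A'$ satisfies $C$ at some $(a,i)$. Indeed, otherwise Lemma~\ref{lem:layer} gives a homomorphism $\A\to\bB_{\{C\}}$ whose value at $a$ omits $C$, and a graft along it refutes $C(a)$. Since $\V$ characterizes $\A'$, it follows that $C$ holds at some $(a,i)$ in $\A'[F_{\A'}]$.

Every homomorphism $\A\to\bE$ can be composed with the projection from the acyclic ABox $\A'$. Lemma~\ref{lem:lift}(ii) therefore gives $F_{\A'}(b,j)\subseteq H_\A(b)$ for all $b$ and $j$. So the projection extends to a homomorphism $\A'[F_{\A'}]\to\A[H_\A]$, and we are done.
\end{proof}

\begin{proposition}\label{prop:easy}
Let $\V$ be a basis. If $\hE$ satisfies \textup{(S)}, then $\T$ is tractable. If $\hE$ satisfies \textup{(W)}, then $\T$ is Datalog-rewritable.
\end{proposition}
\begin{proof}
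By Lemmas~\ref{lem:graft} and~\ref{lem:lift}(i), an ABox is consistent iff it maps to $\bE$. Also, $\varphi\in H_\A(a)$ iff the expansion of $\A$ by $N_\varphi=\{a\}$ does not map to $\hE$. Under (S), both conditions can be decided in polynomial time. Under (W), inconsistency is definable in Datalog. So is the predicate $\varphi\in H_\A(x)$: add $x$ as a parameter to the program for the complement of $\CSP(\hE)$, read $N_\varphi(y)$ as $y=x$, and treat the other relations $N_\psi$ as empty.

Fix a CQ $q$ with $m$ variables. A match of $q$ in $\A[H_\A]$ involves at most $m$ individuals and the trees below them. Moreover, homomorphisms between ABoxes marked with facts extend to the associated forests. Thus the answers in $\A[H_\A]$ are defined by a finite union of CQs over $\A$ and the predicates $\varphi\in H_\A(x)$. Take one disjunct for each match of $q$ in the forest of a marked ABox with at most $m$ individuals, over the names of $q$ and $\Sigma$; only finitely many different disjuncts arise. By Lemma~\ref{lem:forced}, this union gives the certain answers on consistent ABoxes. On inconsistent ABoxes, all tuples are certain answers.
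\end{proof}

\subsection{From queries back to the template}

For finite $\Phi\subseteq\Lg$, expand $\bB_\Phi$ to a structure $\hB_\Phi$ by the relations
\[ R_{C_1,\dots,C_4}=\{(t_1,\dots,t_4)\mid C_i\notin t_i\text{ for some }i\}\qquad(C_1,\dots,C_4\in\Phi). \]
Because of $R_{C,C,C,C}$, every polymorphism of $\hB_\Phi$ preserves the set of $\Phi$-types that omit $C$. The next lemma adapts the encodings of~\cite{LW,BCLW}.

\begin{lemma}\label{lem:query}
For every finite $\Phi$ there is a Boolean CQ $q$ such that the complement of $\CSP(\hB_\Phi)$ reduces in polynomial time to deciding whether $q$ is certain. If $q$ has a Datalog rewriting, that complement is definable in Datalog.
\end{lemma}
\begin{proof}
Let $\Phi'$ consist of the formulae in $\Phi$ that hold somewhere in a model. With fresh names $P_0$ and $s_{i,C}$, let $q$ say that some element satisfies $P_0$ and all the concepts $\exists s_{i,C}.C$, for $1\le i\le4$ and $C\in\Phi'$.

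Let $\bX$ be an instance. Constraints that mention a formula outside $\Phi'$ always hold and can be discarded. The ABox $\A_\bX$ contains the $\Sigma$-part of $\bX$ and a disjoint canonical tree, with root $c_C$, for each $C\in\Phi'$. For every constraint $R_{C_1,\dots,C_4}(x_1,\dots,x_4)$ it contains a new individual $z$ with the assertions $P_0(z)$, $s_{i,C_i}(z,x_i)$, and $s_{i,C}(z,c_C)$ for $C\ne C_i$.

In a model of $\A_\bX$ that refutes $q$, each constraint has some $x_i$ refuting $C_i$. The $\Phi$-types therefore give a homomorphism $\bX\to\hB_\Phi$. Conversely, such a homomorphism extends to a $\Sigma$-homomorphism $\A_\bX\to\bB_\Phi$, since the trees map into models and the individuals $z$ have no $\Sigma$-assertions. A graft along it refutes $q$.

The individuals of $\A_\bX$ are tagged tuples of elements of $\bX$ or fixed constants, and its relations are defined from $\bX$ by CQs. Substituting these definitions into a Datalog rewriting of $q$ proves the last claim.
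\end{proof}

\begin{lemma}\label{lem:meet}
If every $\hB_\Phi$ satisfies \textup{(S)}, or every $\hB_\Phi$ satisfies \textup{(W)}, then $\T$ is materializable.
\end{lemma}
\begin{proof}
Fix $\Phi$, and let $f$ be the $4$-ary polymorphism in the system. We claim that there is a coordinate $i$ such that, for all $C\in\Phi$ and all tuples $\bar t$,
\[ C\notin t_i\quad\Longrightarrow\quad C\notin f(\bar t). \]
Otherwise, for every $i$ choose $C_i$ and $\bar t^{\,i}$ with $C_i\notin t^i_i$ and $C_i\in f(\bar t^{\,i})$. For each $j$, the tuple $(t^1_j,\dots,t^4_j)$ belongs to $R_{C_1,\dots,C_4}$. Applying $f$ to these four tuples produces a tuple outside that relation, a contradiction.

In either system, some identity between two $f$-terms has different variables at position $i$ on its two sides. Substitute $t$ for one of them and $t'$ for all other variables. This defines a binary polymorphism $g$ such that $g(t,t')$ omits every $C\in\Phi$ omitted by $t$ or by $t'$.

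Now suppose that each of $C_1(a_1),\dots,C_k(a_k)$ fails in some model of $\A$, and take $\Phi=\{C_1,\dots,C_k\}$. Combine the $k$ type maps using $g$. A graft along the resulting homomorphism refutes all $C_i(a_i)$ at once. Hence every consistent ABox is prime, and Proposition~\ref{prop:primality} applies.
\end{proof}

It remains to pass from the infinitely many templates $\hB_\Phi$ to $\hE$. A fact is an infinite conjunction, so no fixed formula expresses it on all ABoxes. The identities, however, can be tested on one finite ABox, and there a formula suffices.

\begin{lemma}\label{lem:transfer}
Let $\Xi$ be \textup{(S)} or \textup{(W)}, and let $\V$ be any finite $\Sigma$-structure. If every $\hB_\Phi$ satisfies $\Xi$, then so does $\hE$.
\end{lemma}
\begin{proof}
We use the standard indicator structure $\bX$. Take a disjoint copy of $\hE^k$ for each $k$-ary symbol $f$ of $\Xi$, and identify tuples as prescribed by the identities. Write $[f;e_1,\dots,e_k]$ for the class of a tuple. A relation holds of classes if it holds of some representatives. Then $\hE$ satisfies $\Xi$ iff $\bX$ maps homomorphically to $\hE$.

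Choose $n>|\bE|^{|\bX|}$. Lemma~\ref{lem:lift}(ii), applied to the projection $\bE^{(n)}\to\bE$, gives a model $\M$ of $\bE^{(n)}$ with $\varphi\notin\pi(\M,(e,i))$ whenever $e\in N_\varphi$. Any finitely many formulae in $\Lg_\varphi$ are implied by a single one. We can therefore choose $C_\varphi\in\Lg_\varphi$ that fails in $\M$ at all $(e,i)$ with $e\in N_\varphi$. Let $\Phi$ be the set of these formulae, and let $h(e,i)$ be the $\Phi$-type of $(e,i)$ in $\M$.

Interpret the symbols of $\Xi$ by polymorphisms of $\hB_\Phi$ satisfying it, and put
\[ g([f;e_1,\dots,e_k],i)=f\big(h(e_1,i),\dots,h(e_k,i)\big). \]
The identities make $g$ well defined. It is a $\Sigma$-homomorphism from $\bX^{(n)}$ to $\bB_\Phi$, and its value omits $C_\varphi$ on every element of $N_\varphi$. In a graft along $g$, the profiles of those elements therefore omit $\varphi$. By Lemma~\ref{lem:lift}(i), we obtain a homomorphism $\bX^{(n)}\to\hE$. Lemma~\ref{lem:layer} gives a homomorphism $\bX\to\hE$.
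\end{proof}

Say that $\T$ is \emph{$\Xi$-certified} if it has a basis with at most $2^{|\T|}$ elements for which $\hE$ satisfies $\Xi$.

\begin{theorem}[Deciding tractability and rewritability]\label{thm:queries}
Let $\T$ be an \ALC{} ontology.
\begin{enumerate}[label=(\roman*)]
\item If $\T$ is \textup{(S)}-certified, it is tractable. Otherwise it is coNP-hard.
\item $\T$ is Datalog-rewritable iff it is \textup{(W)}-certified.
\end{enumerate}
Both certification properties are in \TwoNExp.
\end{theorem}
\begin{proof}
The positive statements are Proposition~\ref{prop:easy}. If every $\hB_\Phi$ satisfies $\Xi$, then $\T$ is $\Xi$-certified by Lemma~\ref{lem:meet}, Theorem~\ref{thm:mat} and Lemma~\ref{lem:transfer}. So, if $\T$ is not $\Xi$-certified, some $\hB_\Phi$ fails $\Xi$. Theorem~\ref{thm:csp} and Lemma~\ref{lem:query} then give the negative statements.

For the upper bound, guess and verify a basis as in Theorem~\ref{thm:mat}. Then guess and verify the operations on $\hE$. Their arity is at most four, so their tables have doubly exponential size.
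\end{proof}

\section{A matching lower bound}\label{sec:lower}

We reduce from a tiling problem of doubly exponential size. Coordinates are stored in trees, an idea used for containment problems by Bourhis and Lutz~\cite{BoL}. Tiles are stored in concepts that queries cannot see, as in~\cite{LW}. The additional ingredient is that a violation of the tiling conditions can be excused by a witness of wrong coordinates. Such a witness is invisible to queries exactly when the data already contain one.

\subsection{Colouring tables}

An instance of the \emph{table problem} consists of numbers $n\le m$ in unary and a non-empty finite set $\Theta$. For $k=1,2,3$, it also contains a relation $\Omega_k\subseteq\Theta^2$ and a propositional formula $\alpha_k(u,u')$, where $u$ and $u'$ are strings of $m$ variables.

A \emph{table} is a subset of $\{0,1\}^m$ containing exactly one string with each prefix in $\{0,1\}^n$. A pair $(w,w')$ of tables is \emph{$k$-adjacent} if no $(u,u')\in w\times w'$ satisfies $\alpha_k$. A \emph{solution} is a map $\tau$ from tables to $\Theta$ such that $(\tau(w),\tau(w'))\notin\Omega_k$ for every $k$-adjacent pair.

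\begin{lemma}\label{lem:tables}
Deciding whether the table problem has a solution is \TwoNExp-hard.
\end{lemma}
\begin{proof}
The following problem is \TwoNExp-hard. Given $n$ in unary, a tile set $\Theta$ with horizontal and vertical compatibility relations, and a tile $\theta_0$, decide whether the torus $\mathbb Z_N^2$, where $N=2^{2^n}$, has a tiling with $\theta_0$ at the origin. This is the bounded domino problem of~\cite[Section 6.1]{BGG}, with the initial condition absorbed into the tile set.

Take $m=n+6$, so that a table assigns six bits to each position $i<2^n$. Two of them, $x_i$ and $y_i$, are the binary digits of coordinates $(x,y)\in\mathbb Z_N^2$. Two auxiliary bits $c_i,z_i$ belong to $x$, and the other two belong to $y$. Using primes for the bits of $w'$, let $1$-adjacency mean that $c_0=1$ and, wherever the indices exist,
\[ z'_i=c_i,\qquad z'_{i+1}=c_i\wedge x_i,\qquad x'_i=x_i\oplus c_i,\qquad y'_i=y_i. \]
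Each condition involves at most one string from each table. Their violations are therefore described by a formula $\alpha_1$ of polynomial size. The conditions force the $c_i$ to be the carries in the addition of $1$ to $x$, so they imply $(x',y')=(x+1,y)$.

Define $2$-adjacency symmetrically. Let $3$-adjacency mean that $w$ has coordinates $(0,0)$. Let $\Omega_1$ and $\Omega_2$ be the horizontally and vertically incompatible pairs, and let $\Omega_3=(\Theta\setminus\{\theta_0\})\times\Theta$.

A tiling gives a solution by colouring each table according to its coordinates. Conversely, call a table canonical if $c_i$ says that the digits of $x$ below position $i$ are all $1$, $z_i$ says that they are all $0$, and likewise for $y$. The canonical tables of neighbouring points are adjacent. So a solution restricted to canonical tables is a tiling.
\end{proof}

\subsection{The ontology}

Fix an instance of the table problem, with $\Theta$ disjoint from $\{0,\dots,n\}$. We use role names $r,s,p,\lft,\rgt,f_1,f_2,f_3$, and concept names $O_0,O_1,Y_1,Y_2$ and $Z_h$ for $h\in\Theta\cup\{0,\dots,n\}$. Put
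\[ [h]=\exists r.(\exists s.Z_h\sqcap\forall s.Z_h), \]
and let $G$ be the conjunction of all the formulae $\exists r.\exists s.Z_h$.

For $u\in\{0,1\}^m$, let $\mathit{Path}_u$ be the formula saying that there is a $p$-path of $m$ steps whose $j$th step ends in $O_{u_j}$. Put
\[ Q_{u,u'}=\exists\lft.\mathit{Path}_u\sqcap\exists\rgt.\mathit{Path}_{u'}. \]
Let $\mathit{Tail}$ say that there is a $p$-path of $m-n$ steps, each ending in $O_0\sqcup O_1$.

For $1\le j\le m$ and $b\in\{0,1\}$, put $L_j^b=\forall\lft.(\forall p)^j.O_b$ and $R_j^b=\forall\rgt.(\forall p)^j.O_b$. The concept $\mathit{Clash}_k$ is the conjunction of
\begin{itemize}
\item $\exists\lft.(\exists p)^m.\top$ and $\exists\rgt.(\exists p)^m.\top$;
\item $L_j^0\sqcup L_j^1$ and $R_j^0\sqcup R_j^1$, for every $j$;
\item the concept obtained from $\alpha_k$ by replacing $u_j$ with $L_j^1$ and $u'_j$ with $R_j^1$.
\end{itemize}
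An element satisfying $\mathit{Clash}_k$ satisfies $Q_{u,u'}$ for some $(u,u')$ satisfying $\alpha_k$: read $u$ and $u'$ off the truth values of the $L_j^1$ and $R_j^1$. Conversely, for any such pair, the root of the canonical tree of $Q_{u,u'}$ satisfies $\mathit{Clash}_k$.

The ontology $\T$ consists of the following inclusions, where $0\le j<n$, $1\le k\le3$ and $(\theta,\theta')\in\Omega_k$:
\begin{align}
G\sqcap\mathit{Tail}&\sqsubseteq[n],\label{ax:tail}\\
G\sqcap\exists p.(O_0\sqcap[j+1])\sqcap\exists p.(O_1\sqcap[j+1])&\sqsubseteq[j],\label{ax:tree}\\
[0]&\sqsubseteq\textstyle\bigsqcup_{\theta''\in\Theta}[\theta''],\label{ax:tile}\\
\exists f_k.(\exists\lft.[\theta]\sqcap\exists\rgt.[\theta'])&\sqsubseteq\exists f_k.\mathit{Clash}_k\sqcup Y_1\sqcup Y_2.\label{ax:edge}
\end{align}
It can be constructed in polynomial time.

\begin{lemma}\label{lem:yes}
If the instance has a solution, every ABox $\A$ has a model that maps homomorphically to $\A$, fixing the individuals.
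\end{lemma}
\begin{proof}
Let $\tau$ be a solution. Let $K_n$ be the set of individuals satisfying $G\sqcap\mathit{Tail}$ in $\A$. For $j<n$, let $K_j$ consist of those that satisfy $G$ and have both a $p$-successor in $O_0\cap K_{j+1}$ and one in $O_1\cap K_{j+1}$. For every $a\in K_0$ we can then choose a table $w_a$ such that $a$ satisfies $\mathit{Path}_u$ for all $u\in w_a$.

Obtain $\I$ from $\A$ by adding the following trees of fresh elements.
\begin{enumerate}[label=(\alph*)]
\item Every individual that has an $s$-successor receives another one, with no concept names.
\item If $a\in K_j$ and $h=j$, or if $a\in K_0$ and $h=\tau(w_a)$, attach to $a$ an $r$-edge followed by an $s$-edge to an element whose only name is $Z_h$.
\item If $a$ satisfies $\exists f_k.Q_{u,u'}$ in $\A$ and $(u,u')$ satisfies $\alpha_k$, attach the canonical tree of $Q_{u,u'}$ to $a$ by an $f_k$-edge.
\end{enumerate}
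Each added tree maps back into $\A$; in (b), this is because $a$ satisfies $G$. Thus $\I$ maps to $\A$ as required. In particular, $G$ and $\mathit{Tail}$ have the same truth values at individuals in $\I$ and in $\A$.

Fresh elements have no $r$-successors and no $f_k$-successors, so they satisfy all the inclusions vacuously. By (a), no individual satisfies $\exists s.Z_h\sqcap\forall s.Z_h$. Hence $[h]$ holds at $a$ exactly when (b) was applied to $a$ and $h$. This verifies~\eqref{ax:tail}--\eqref{ax:tile}.

Suppose that the left side of~\eqref{ax:edge} holds at $a$. The two elements satisfying $[\theta]$ and $[\theta']$ are individuals $b,b'\in K_0$. The intervening $f_k$-successor is an individual too, since fresh elements have only fresh successors. We have $(\tau(w_b),\tau(w_{b'}))\in\Omega_k$, so $(w_b,w_{b'})$ is not $k$-adjacent. Thus (c) was applied to $a$ and $k$, and $a$ satisfies $\exists f_k.\mathit{Clash}_k$.
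\end{proof}

\begin{lemma}\label{lem:no}
If the instance has no solution, $\T$ is not materializable.
\end{lemma}
\begin{proof}
Build an ABox $\A$ as follows.
\begin{itemize}
\item For each table $w$, take its prefix tree, with root $a_w$ and $p$-edges. Label each non-root node $O_0$ or $O_1$ according to its last bit.
\item For each $k$ and each $k$-adjacent pair $(w,w')$, take new individuals $g,e$ with $f_k(g,e)$, $\lft(e,a_w)$ and $\rgt(e,a_{w'})$.
\item For each $h$, take new individuals $b_h,c_h$ with $s(b_h,c_h)$ and $Z_h(c_h)$. Add $r(x,b_h)$ for all individuals $x$.
\end{itemize}
All the concepts $[h]$ hold everywhere in $\A$. Making $Y_i$ true everywhere therefore gives a model $\M_i$ of $\A$, for $i=1,2$.

In any model of $\A$, the formula $G$ holds at all individuals. By~\eqref{ax:tail}--\eqref{ax:tile}, each $a_w$ satisfies $[\tau(w)]$ for some $\tau(w)\in\Theta$. This map $\tau$ is not a solution, so the left side of~\eqref{ax:edge} holds at one of the individuals $g$, for its own index $k$. Consequently every model satisfies the disjunction, over all $g$, of
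\[ Y_1(g),\qquad Y_2(g),\qquad(\exists f_k.Q_{u,u'})(g)\quad\text{for $(u,u')$ satisfying }\alpha_k. \]
Disjuncts of the first kind fail in $\M_2$, and those of the second kind fail in $\M_1$. Those of the third kind fail in both, since $g$ was introduced for a $k$-adjacent pair. So $\A$ is not prime.
\end{proof}

We can now state the main result.

\begin{theorem}[Complexity of recognizing well-behaved ontologies]\label{thm:main}
For \ALC{} ontologies, materializability and Datalog-rewritability are \TwoNExp-complete. Unless $\mathrm P=\mathrm{NP}$, so is tractability.
\end{theorem}
\begin{proof}
The upper bounds are Theorems~\ref{thm:mat} and~\ref{thm:queries}. For the lower bounds, use Lemma~\ref{lem:tables}. If the instance has a solution, Lemma~\ref{lem:yes} shows that the certain answers to any CQ are its answers in the ABox itself, and that $\T$ has all three properties. Otherwise $\T$ is not materializable by Lemma~\ref{lem:no}. It then has no basis, so by Theorem~\ref{thm:queries} it is coNP-hard and not Datalog-rewritable.
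\end{proof}

If $\mathrm P=\mathrm{NP}$, every \ALC{} ontology is tractable, since the data complexity of CQs is in coNP. Tractability is thus decidable in either case.

\section{Conclusions and future directions}\label{sec:conclusions}

We have shown that the boundary between tractable and coNP-hard \ALC{} ontologies is decidable, and we have determined its complexity. This includes the case of depth two left open in~\cite{HLPW}. Primality enters the argument twice. For ABoxes, it is equivalent to the existence of least models. Inside such a model, it reduces the successors that matter to finitely many prime types, and these suffice to control all queries.

Our lower bound uses ontologies of unbounded depth. For depth two, the complexity therefore lies between \textsc{NExpTime} and \TwoNExp, and we have not determined it exactly.

We have also not treated inverse roles. Lemma~\ref{lem:split} relies on the fact that, in an acyclic ABox, replacing the witnesses of an individual does not affect the theories of its successors. This fails when formulae can follow edges backwards. Whether materializable $\mathcal{ALCI}$ ontologies have finite bases is the natural next question.

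\appendix
\section{Computing extended types and realizable types}\label{app:compute}

\begin{proof}[Proof of Lemma~\ref{lem:compute}]
Consider the pairs $(t,F)$ in which $t$ is a type and $F$ is a set of facts with the same concept names as $t$. There are $2^{\mathrm{poly}(|\T|,|\V|)}$ of them. Define edges between them by~\eqref{eq:Eedge}. Let $E'$ be the least set containing $(t,F)$ whenever
\begin{enumerate}[label=(\alph*)]
\item $F$ contains all modal facts, or
\item for every $\exists r.C\in t$ there is $(t',F')\in E'$ with $C\in t'$ and $(t,F)\to_r(t',F')$.
\end{enumerate}
This set is computable within the stated time. We show that it is the domain of $\bE$.

Pairs introduced by (a) are extended types. For (b), assume inductively that the pairs $(t',F')$ are extended types. Graft pointed models realizing them onto a single individual of type $t$. If $\dia r v$ belongs to the profile of that individual, Lemma~\ref{lem:conj} and~\eqref{eq:sat} give $v\in\sat(F')$ for one of the pairs used for the role $r$. Hence $\dia r v\in F$. So $(t,F)$ is an extended type.

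Conversely, let $\M$ be a model. Let $\pi_k(d)$ contain the concept names of $d$, together with those $\dia r v$ such that $\exists r.C$ holds at $d$ for every $C\in\Lg(\V,v)$ of depth less than $k$. We show by induction on $k$ that $(\tp(\M,d),\pi_k(d))\in E'$ for all $d$. For $k=0$, use (a). For the step, let $d'$ be an $r$-successor of $d$. If $v\in\sat(\pi_k(d'))$, then $d'$ satisfies every formula in $\Lg(\V,v)$ of depth at most $k$, so $\dia r v\in\pi_{k+1}(d)$. Thus (b) applies.

For each $d$, the finite sets $\pi_k(d)$ decrease to $\pi(\M,d)$ and so eventually equal it. Both rules remain applicable when modal facts are added to $F$. Therefore every extended type belongs to $E'$.

Finally, consider the monotonic system of equations
\[ \rho(v)=\ok\big(N_v,\{(r,t)\mid t\in\rho(v')\text{ for some $r$-successor $v'$ of $v$}\}\big), \]
where $N_v$ is the set of concept names of $v\in\V$. By Lemma~\ref{lem:real}, $\real(\V,\cdot)$ is a solution. Given any solution $\rho$, form a structure on the pairs $(v,t)$ with $t\in\rho(v)$. Take concept names from $t$, and put an $r$-edge where both coordinates form an $r$-edge. An induction on concepts shows that $(v,t)$ has type $t$, so this structure, if non-empty, is a model. Its projection to $\V$ is a homomorphism, whence $\rho(v)\subseteq\real(\V,v)$. Thus $\real(\V,\cdot)$ is the greatest solution. It is computed by starting from the set of all types at each $v$ and repeatedly deleting those that violate the equations.
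\end{proof}

\end{document}
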